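\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\title[Gaussian recovery and sampling series]{Gaussian recovery and sampling series for multidimensional bandlimited functions without stable sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A05, 94A20; Secondary 42C30, 60G55}
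\keywords{Scattered data, Gaussian interpolation, flat limit, Landau rate, stationary point process}

\begin{document}

\begin{abstract}
Let $X\subset\R^d$ be locally finite, and let $I_\lambda f$ be the interpolant of a bandlimited function $f$ formed from the Gaussians $e^{-\lambda|\cdot-x|^2}$, $x\in X$. We determine the bandwidth up to which $I_\lambda f\to f$, as $\lambda\to0^+$, on balls whose radius is of order $1/\lambda$. A necessary and sufficient condition is given for every separated set. The answer is the Nyquist--Landau bandwidth of a P\'olya-type density for all separated sets on the line and, in any dimension, for almost every small perturbation of any separated set. Arbitrarily large holes are allowed.

For stationary random sets we prove that uniqueness alone suffices. Almost surely, if $X$ is a set of uniqueness for the Paley--Wiener space of a bounded open set $\Omega$, then the bounded functions with spectrum in any given compact subset of $\Omega$ have an absolutely convergent sampling series on $X$. Moreover, Gaussian interpolation converges exponentially fast up to the radius of uniqueness, beyond which no method can succeed. In particular, a Poisson process in $\R^d$ carries a sampling theorem for every compact spectrum whose Landau rate is less than its intensity.
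\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

Schoenberg \cite{Sc} found that a bandlimited function is the limit of its cardinal spline interpolants of increasing degree. Lyubarskii and Madych \cite{LM} replaced the integers by any sequence that generates a Riesz basis of exponentials, and Schlumprecht and Sivakumar \cite{SS} proved the corresponding theorem for increasingly flat Gaussians. In each case a procedure that is told nothing about the spectrum recovers everything the samples determine.

In several variables the picture has been much less complete. Bailey, Schlumprecht and Sivakumar \cite{BSS} assumed that the nodes generate a Riesz basis for a convex body close to a ball, and obtained recovery for spectra in a smaller ball. Ledford \cite{Le} and Hamm \cite{Ha} treated other kernels under hypotheses of the same kind. The one case of \cite{BSS} in which no bandwidth is lost requires a Riesz basis of exponentials for the ball itself. Ortega-Cerd\`a \cite{OC} and Wan \cite{Wa} have now shown that there is none when $d\ge2$.

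One could assume only that the nodes form a set of stable sampling, but this still excludes typical scattered data. Bass and Gr\"ochenig \cite{BG} proved that Poisson samples, and samples drawn uniformly from the cells of a grid, almost surely fail to be stable, however dense they are. The positive results for random sequences on the line \cite{SU,CL} rest on the theory of zeros of entire functions of one variable. Even there, the uniqueness of a function and its representation by a sampling series are in general different matters.

Two questions therefore arise. Which scattered sets permit recovery by flat Gaussians, and up to what bandwidth? Does a sampling theorem survive on sets that are not stable? We answer the first for all separated sets, and compute the bandwidth for almost every perturbation of each of them. We answer both for all stationary random sets, where the only obstruction turns out to be the failure of uniqueness.

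The proofs share one device. We mark the points of a fine lattice near which the samples control a function poorly. There are few such points, so a bandlimited function of very small bandwidth vanishes at all of them. After multiplication by this function, the maximum modulus is nearly attained at a point where the samples give good control. Multipliers of small type go back to Beurling and Malliavin \cite{BM}, and the compactness argument that provides local control is Beurling's \cite{Be}. We also use two known ways of counting. One is the averaging of dimensions over a stationary system (compare \cite{Ly,Gh,ER}); the other is the sample compression argument of learning theory \cite{LW}.

Section~\ref{S:2} collects standard facts. Section~\ref{S:3} introduces the quantities attached to a set of nodes and states the results, which are proved in Section~\ref{S:4}.

\section{Preliminaries}\label{S:2}

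We write $|x|$ for the Euclidean norm, $B$ for the closed unit ball of $\R^d$, and $m$ for Lebesgue measure. The \emph{Landau rate} of a set $S$ is $\nu(S)=(2\pi)^{-d}m(S)$; see \cite{La}. The \emph{asymptotic density} of $E\subset\R^d$ is $\lim_{L\to\infty}m(E\cap LB)/m(LB)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

The Fourier transform is $\hat f(\xi)=\int f(x)e^{-i\la x,\xi\ra}dx$. For bounded measurable $S$, the space $PW_S$ consists of the $f\in L_2(\R^d)$ with $\hat f=0$ almost everywhere outside $S$. For compact $K$, the Bernstein space $\cB_K$ consists of the bounded continuous functions whose distributional Fourier transform is supported in $K$. It contains $PW_K$. A set $X$ is a \emph{set of uniqueness} for one of these spaces if no nonzero element vanishes on $X$.

Every $g\in\cB_{\sigma B}$ is entire, with
\begin{equation}\label{E:type}
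|g(z)|\le e^{\sigma|\operatorname{Im}z|}\|g\|_\infty,\qquad z\in\C^d,
\end{equation}
and its derivative in any real unit direction is bounded on $\R^d$ by $\sigma\|g\|_\infty$ (Bernstein's inequality). Let $\Gamma$ be a translate of $h\Z^d$, where $h=1/(2\sigma\sqrt d)$. Every point is within $1/(4\sigma)$ of $\Gamma$, so
\begin{equation}\label{E:peak}
|g(n)|\ge\tfrac12\|g\|_\infty\quad\text{for some }n\in\Gamma .
\end{equation}

We need two kinds of windows. For a given $\eps>0$ and for $N\in\N$, put
$$
\phi_N(x)=\prod_{j=1}^d\Big(\frac{\sin(\eps x_j/N)}{\eps x_j/N}\Big)^N .
$$
Then $\phi_N\in\cB_{\eps\sqrt dB}$, $\|\phi_N\|_\infty=\phi_N(0)=1$, and
\begin{equation}\label{E:window}
|\phi_N(x)|\le e^{-N}\quad\text{if }\max_j|x_j|\ge3N/\eps .
\end{equation}
Next, by Ingham's theorem \cite{In} and a tensor product, for every $\eps>0$ and $0<\alpha<1$ there is a function
\begin{equation}\label{E:ingham}
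\psi\in PW_{\eps B}\quad\text{with}\quad\psi(0)\ne0\quad\text{and}\quad|\psi(x)|\le e^{-2|x|^\alpha},\ x\in\R^d .
\end{equation}
If $H^d$ denotes the Sobolev space of order $d$, the Sobolev inequality on unit cubes gives
\begin{equation}\label{E:sob}
\sum_{n\in\Z^d}\ \sup_{n+[0,1]^d}|v|^2\le C\|v\|_{H^d}^2 .
\end{equation}

The Gaussian $g_\lambda(x)=e^{-\lambda|x|^2}$ has transform $\hat g_\lambda(\xi)=(\pi/\lambda)^{d/2}e^{-|\xi|^2/(4\lambda)}$. Its \emph{native space} $\cN_\lambda$ is the Hilbert space with reproducing kernel $g_\lambda(x-y)$. The norm is given by
$$
\|g\|_{\cN_\lambda}^2=(2\pi)^{-d}\int|\hat g|^2/\hat g_\lambda ;
$$
see \cite[Chapter 10]{We}. We have $\|g\|_\infty\le\|g\|_{\cN_\lambda}$ and
\begin{equation}\label{E:native}
\|f\|_{\cN_\lambda}\le(\lambda/\pi)^{d/4}e^{\beta^2/(8\lambda)}\|f\|_2,\qquad f\in PW_{\beta B}.
\end{equation}
Given $r>0$, write $g\in\cN_\lambda$ as $g=u+v$, where $\hat u$ is the restriction of $\hat g$ to $rB$. Bounding $(1+|\xi|^2)^d\hat g_\lambda(\xi)$ for $|\xi|\ge r$, we obtain, for $\lambda\le1$,
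\begin{equation}\label{E:split}
\|u\|_\infty\le\|g\|_{\cN_\lambda},\qquad
\|v\|_\infty+\|v\|_{H^d}\le C_r\lambda^{-d/4}e^{-r^2/(8\lambda)}\|g\|_{\cN_\lambda}.
\end{equation}

Finally, a \emph{stationary set} is a random locally finite set $X\subset\R^d$ whose law is invariant under translations and whose \emph{intensity} $\E\,\#(X\cap[0,1)^d)$ is finite. Neither ergodicity nor separation is assumed. We use Wiener's ergodic theorem \cite{Wi} through the following immediate consequence.

\begin{prop}\label{P:erg}
Let $X$ be stationary, and let $W(X)\in[0,\infty]$ be measurable and almost surely finite on a translation-invariant event $\cU$. Almost surely on $\cU$, the sets $\{y:W(X-y)\le A\}$, $A\in\N$, have asymptotic densities which tend to $1$ as $A\to\infty$.
\end{prop}

\section{Gaussian interpolants associated to scattered and stationary sets}\label{S:3}

Let $X\subset\R^d$ be locally finite. We define $I_\lambda$ to be the orthogonal projection of $\cN_\lambda$ onto the closed span of the functions $g_\lambda(\cdot-x)$, $x\in X$. Thus $I_\lambda f$ depends only on $f|_X$ and agrees with $f$ on $X$. Recall that $X$ is \emph{$q$-separated} if distinct points are at distance at least $q>0$. In that case the matrix $(g_\lambda(x-x'))$ is bounded and invertible on $\ell_2(X)$ \cite[Section 3]{BSS}, so $I_\lambda f$ is the interpolant with square-summable coefficients studied in \cite{SS,BSS}.

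The \emph{power function} is
$$
P_\lambda(y)=\sup\{|g(y)|:\ \|g\|_{\cN_\lambda}\le1,\ g|_X=0\}.
$$
Its square is the kriging variance of spatial statistics. Since $I_\lambda$ is an orthogonal projection,
\begin{equation}\label{E:power}
|f(y)-I_\lambda f(y)|\le P_\lambda(y)\|f\|_{\cN_\lambda}.
\end{equation}
As $X$ may have arbitrarily large holes, we measure the error on expanding balls:
$$
\cE_\lambda(\beta,M)=\sup\{|f(y)-I_\lambda f(y)|:\ f\in PW_{\beta B},\ \|f\|_2\le1,\ |y|\le M/\lambda\}.
$$
The \emph{recovery bandwidth} $R(X)$ is the supremum of those $\beta$ for which $\cE_\lambda(\beta,M)\to0$ as $\lambda\to0^+$, for every $M>0$. The \emph{radius of uniqueness} $R_u(X)$ is the supremum of those $\beta$ for which $X$ is a set of uniqueness for $PW_{\beta B}$. An empty supremum is $0$. Clearly $R(X)\le R_u(X)$.

For a nonempty compact set $K$, we define the \emph{local sampling constant}
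$$
s_K(y)=\inf\Big\{\sup_X|g|:\ g\in\cB_K,\ \|g\|_\infty\le1,\ |g(y)|\ge\tfrac12\Big\},
$$
and abbreviate $s_{rB}$ to $s_r$. The competing functions form a compact metrizable set under locally uniform convergence, and the infimum is attained. Hence
\begin{equation}\label{E:pos}
X\text{ is a set of uniqueness for }\cB_K\iff s_K(y)>0\text{ for all }y .
\end{equation}
By compactness again, $s_K(y)=\lim_{L\to\infty}\min_g\max_{X\cap LB}|g|$. It follows that $s_K(0)$ is a measurable function of $X$. Its value at the set $X-y$ is $s_K(y)$.

Our first result describes the recovery bandwidth of every separated set.

\begin{thm}\label{T:1}
Let $X\subset\R^d$ be separated and let $R>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $R(X)\ge R$.
\item[(b)] For all $0<\beta<R$ and $M>0$,
$$
\limsup_{\lambda\to0^+}\,8\lambda\log\cE_\lambda(\beta,M)\le\beta^2-R^2 .
$$
\item[(c)] For all $0<r<R$ and $\gamma>0$,
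$$
m\{y\in LB:\ s_r(y)<e^{-\gamma L}\}=o(L^d),\qquad L\to\infty .
$$
\end{enumerate}
The implications {\rm(c)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(a)} hold for every locally finite $X$.
\end{thm}

The density that goes with this criterion is a multivariate form of P\'olya's minimal density:
$$
D(X)=\inf_{M>0}\ \liminf_{\ell\to\infty}\ \inf_{|y|\le M\ell}\ \ell^{-d}\,\#\big(X\cap(y+[0,\ell)^d)\big).
$$
Unlike Beurling's lower density, it is unchanged when $o(L^d)$ of the points in $LB$ are removed. If $X_0$ is $q$-separated, a \emph{jittered copy} of $X_0$ is a set $\{a+\eta_a:a\in X_0\}$, where the $\eta_a$ are independent and uniformly distributed in $\tau B$ for some fixed $\tau\in(0,q/2)$. It is separated and has the same density $D$ as $X_0$.

\begin{thm}\label{T:2}
Every separated set $X\subset\R^d$ satisfies
\begin{equation}\label{E:landau}
\nu\big(R(X)B\big)\le D(X).
\end{equation}
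If $d=1$, equality always holds, that is, $R(X)=\pi D(X)$. In every dimension, equality holds almost surely for a jittered copy of any separated set.
\end{thm}

For stationary sets, with no further assumption on their geometry, we have the following.

\begin{thm}\label{T:3}
Let $X\subset\R^d$ be a stationary set. Almost surely all of the following hold.
\begin{enumerate}
\item[(i)] Suppose that $X$ is a set of uniqueness for $PW_\Omega$, where $\Omega$ is bounded and open. Let $S\subset\Omega$ be compact and let $0<\alpha<1$. Then there are entire functions $L_x$, $x\in X$, such that $\sum_{x\in X}|L_x(z)|e^{|x|^\alpha}$ is bounded on compact subsets of $\C^d$, and
\begin{equation}\label{E:series}
f(z)=\sum_{x\in X}f(x)L_x(z),\qquad f\in\cB_S,\ z\in\C^d .
\end{equation}
\item[(ii)] $R(X)=R_u(X)<\infty$. Assertion {\rm(b)} of Theorem~\ref{T:1} holds with $R=R_u(X)$, and
$$
\lim_{\lambda\to0^+}8\lambda\log P_\lambda(y)=-R_u(X)^2\quad\text{for almost every }y\in\R^d .
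$$
\item[(iii)] Given $0<\beta<r<R_u(X)$ and $\delta>0$, there are a set $E\subset\R^d$ of asymptotic density at least $1-\delta$ and a constant $C$ such that
$$
\|f-I_\lambda f\|_{L_2(E)}+\sup_E|f-I_\lambda f|\le Ce^{(\beta^2-r^2)/(8\lambda)}\|f\|_2
$$
for all $f\in PW_{\beta B}$ and $0<\lambda\le1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:poisson}
Let $X$ be a Poisson process of intensity $\rho>0$ in $\R^d$. Almost surely, a sampling series \eqref{E:series} exists for every compact set $S$ with $\nu(S)<\rho$, and $\nu(R(X)B)=\rho$. If $S$ is compact and $\nu(S)>\rho$, then almost surely $X$ is not a set of uniqueness for $PW_S$.
\end{cor}

\begin{rems}
Stationarity cannot be omitted from Theorem~\ref{T:3}. For $0<r<\pi$, the positive integers form a set of uniqueness for $PW_{[-r,r]}$. Yet an identity $1=\sum_{n\ge1}w_ne^{in\xi}$ with $\sum|w_n|<\infty$ cannot hold on any interval, so \eqref{E:series} fails at $z=0$. On the line, uniqueness for intervals is governed by the exterior Beurling--Malliavin density \cite{BM}, and the existence of measures with a spectral gap by the interior one \cite{MP}. Part (i) shows that for stationary sets uniqueness already yields such measures, in all dimensions and for spectra of any shape.

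When $d\ge2$ the inequality \eqref{E:landau} may be strict. For example, the set $\Z\times h\Z$ has density $1/h$, while its radius of uniqueness is at most $\pi$. By Theorem~\ref{T:2}, an arbitrarily small jitter removes every defect of this kind. We make no assertion about recovery at the critical bandwidth itself.

If $X$ is a set of stable sampling for $PW_{\delta B}$, as it is in \cite{BSS}, and $r<\delta$, then the function $W$ at the end of the proof of Theorem~\ref{T:3} is bounded on the translates of $X$. (Apply the sampling inequality to $u\,\psi(\cdot-y)$.) That step then gives (iii) with $E=\R^d$. The work below lies in doing without stability.

The proof of (c)$\Rightarrow$(b) uses only the nodes in a ball of radius $O(1/\lambda)$. So (b) also holds for the finite interpolants on $X\cap L(\lambda)B$, provided that $\lambda L(\lambda)\to\infty$.

The series \eqref{E:series} applies to other kernels as well. Suppose that it holds for $\cB_K$, and let $\varphi$ be a kernel whose Fourier transform is positive, continuous and integrable. Splitting the error at $K$, as in \eqref{E:split}, gives
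$$
|f(y)-I_\varphi f(y)|^2\le C(y)\,\|f\|_2^2\int_{\R^d\setminus K}\hat\varphi\Big/\inf_S\hat\varphi,\qquad f\in PW_S,
$$
where $C(y)$ is locally bounded and independent of $\varphi$. On a stationary set, therefore, flat Poisson kernels and Mat\'ern kernels of increasing order also give locally uniform recovery below $R_u(X)$.
\end{rems}

\section{Proofs of the main results}\label{S:4}

We first show that the exceptional set allowed in condition (c) does almost no harm.

\begin{prop}\label{P:holder}
Let $X$ be locally finite and satisfy {\rm(c)}. Let $0<r<R$, $M>0$ and $0<\theta<1$. There is $M'$ such that the following holds for all large $T$. If $u\in\cB_{rB}$, $\|u\|_\infty\le1$, and $|u|\le e^{-T}$ on $X\cap M'TB$, then $|u|\le e^{-\theta T}$ on $MTB$.
\end{prop}

\begin{proof}
Choose $\eps,\eta>0$ with $r':=r+2\eps\sqrt d<R$ and $(1+6R)\eta<1-\theta$. Put $N=\lceil T\rceil$, $M'=M+6\sqrt d/\eps$ and $L=M'T$. Fix $y\in MTB$. By \eqref{E:window}, $|\phi_N(\cdot-y)|\le e^{-T}$ outside $LB$.

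Let $h=1/(2R\sqrt d)$. By (c) and an average over translations, there is a translate $\Gamma$ of $h\Z^d$, depending only on $T$, such that
$$
Z=\{n\in\Gamma\cap LB:\ s_{r'}(n)<e^{-\eta T}\}
$$
has $o(T^d)$ elements. Let $J$ be the set of points of $y+(\pi/\eps)\Z^d$ within distance $\eta T$ of $y$. Then $\#J$ is of order $T^d$, so it exceeds $\#Z$ for large $T$. Hence there is a function
$$
p=\sum_{j\in J}c_j\phi_1(\cdot-j),\qquad\sum_{j\in J}|c_j|=1,
$$
which vanishes on $Z$. We have $\|p\|_\infty\le1$ and $p(j)=c_j$, so $|p(j_0)|\ge1/\#J$ for some $j_0\in J$.

The function $G=u\,p\,\phi_N(\cdot-y)$ belongs to $\cB_{r'B}$. It vanishes on $Z$, and its modulus is at most $e^{-T}$ both on $X$ and outside $LB$. We may assume that $G\ne0$. The point $n\in\Gamma$ given by \eqref{E:peak} is not in $Z$. Thus either $n\notin LB$ or $s_{r'}(n)\ge e^{-\eta T}$, and in both cases
\begin{equation}\label{E:G}
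\|G\|_\infty\le2e^{-(1-\eta)T}.
\end{equation}

It remains to divide by $p$. Write $j_0=y+\zeta_0\omega$, where $\omega\in\R^d$ is a unit vector and $0\le\zeta_0\le\eta T$. Let $[F]$ denote the mean of $F(y+\zeta\omega)$ over the circle $|\zeta|=2\eta T$ in $\C$. By \eqref{E:type}, the subharmonic function $\log|p(y+\zeta\omega)|-2R\eta T$ is nonpositive in the enclosed disc. The Poisson kernel at $\zeta_0$ is at least $1/3$, so
$$
-\log\#J-2R\eta T\le\tfrac13\big([\log|p|]-2R\eta T\big).
$$
Hence $[\log|p|]\ge-3\log\#J-4R\eta T$. Since $G/p$ is entire and equals $u(y)$ at $y$, \eqref{E:type} and \eqref{E:G} yield
$$
\log|u(y)|\le[\log|G|]-[\log|p|]\le-T+(1+6R)\eta T+\log2+3\log\#J .
$$
This is at most $-\theta T$ for large $T$, uniformly in $u$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Assume (c), and fix $r<R$ and $\theta<1$. Let $g$ vanish on $X$, with $\|g\|_{\cN_\lambda}\le1$, and split $g=u+v$ as in \eqref{E:split}. Define $T$ by $e^{-T}=C_r\lambda^{-d/4}e^{-r^2/(8\lambda)}$, so that $8\lambda T\to r^2$. Then $\|u\|_\infty\le1$, and $|u|=|v|\le e^{-T}$ on $X$. Proposition~\ref{P:holder} gives $|g|\le2e^{-\theta T}$ on $(M/\lambda)B$ for small $\lambda$. Letting $r\to R$ and $\theta\to1$, we get
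\begin{equation}\label{E:Pupper}
\limsup_{\lambda\to0^+}\ 8\lambda\log\sup_{|y|\le M/\lambda}P_\lambda(y)\le-R^2 .
\end{equation}
Together with \eqref{E:power} and \eqref{E:native}, this proves (b). Clearly (b) implies (a).

Now let $X$ be separated and assume (a). Fix $r<\beta<R$ and $\gamma>0$, and take $\psi$ as in \eqref{E:ingham}, with $\eps=\beta-r$ and $\alpha=1/2$. If $a$ is large, Schur's test shows that the matrix $(\psi(a(x-x')))_{x,x'\in X}$ is invertible on $\ell_2(X)$ and that the Gram matrix of the functions $\psi(a(\cdot-x))$ is bounded. So, with $\sigma=a\eps$, every $b\in\ell_2(X)$ is the restriction of some $F\in PW_{\sigma B}$ with $\|F\|_2\le C\|b\|_2$.

Suppose that there are arbitrarily large $L$ for which $s_r(y)<e^{-\gamma L}$ at some $y\in LB$. Take a competing function $g$ with $\sup_X|g|<e^{-\gamma L}$, and put $f=g\,\psi(\cdot-y)/\psi(0)$. Then $f\in PW_{\beta B}$, $\|f\|_2\le C$ and $|f(y)|\ge1/2$. Moreover, $f$ agrees on $X$ with some $F\in PW_{\sigma B}$ of norm at most $Ce^{-\gamma L}$. Set $M=\sigma^2/(4\gamma)$ and $\lambda=M/L$. By \eqref{E:native},
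$$
|I_\lambda f(y)|=|I_\lambda F(y)|\le\|F\|_{\cN_\lambda}\le Ce^{-\gamma L/2}.
$$
Since $|y|\le M/\lambda$, this contradicts $\cE_\lambda(\beta,M)\to0$. Thus the set in (c) is empty for large $L$.
\end{proof}

The next proposition verifies (c) for random sets. Here $D$ stands for $D(X_0)$ in the jittered case and for the intensity in the Poisson case.

\begin{prop}\label{P:random}
Let $X$ be a jittered copy of a separated set $X_0$, or a Poisson process of constant intensity. Almost surely, for every compact $K$ with $\nu(K)<D$ and every $\gamma>0$, we have $s_K\ge e^{-\gamma L}$ on $LB$ for all large $L$.
\end{prop}

\begin{proof}
Each such $K$ lies in a finite union of closed dyadic cubes whose Landau rate is less than $D$. So it suffices to treat one fixed $K$. Choose $\nu(K)<\rho_0<\rho_1<D$.

\smallskip\noindent
{\bf Step 1.} \emph{For each cube $Q$ of large side $\ell$ there is a space $V$ of continuous functions, with $\dim V\le\rho_0\ell^d$, such that every $g$ in the unit ball of $\cB_K$ is uniformly within $e^{-c\ell}$, on $Q$, of an element of $V$.}

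Let $Q'$ be the concentric cube of side $\ell'=(1+2\eps)\ell$, and let $N$ be the largest even integer not exceeding $\eps^2\ell/3$. The probability density $\phi_N/\int\phi_N$ has mass $O(e^{-N})$ outside $[-\eps\ell,\eps\ell]^d$, because
$$
\int_{|s|>3}|s|^{-N}ds\le6\cdot3^{-N}\quad\text{and}\quad\int_\R\Big(\frac{\sin s}{s}\Big)^Nds\ge cN^{-1/2}.
$$
Let $\chi$ be the convolution of this density with the indicator of $Q'$. The translates of $\chi$ by $\ell'\Z^d$ are nonnegative and sum to $1$, and $1-\chi\le Ce^{-N}$ on $Q$. Hence the periodization
$$
t=\sum_{k\in\ell'\Z^d}(g\chi)(\cdot+k)
$$
satisfies $|g-t|\le2Ce^{-N}$ on $Q$. It is a trigonometric polynomial with frequencies in $(2\pi/\ell')\Z^d\cap(K+\eps\sqrt dB)$. As $K$ is compact, there are at most $\rho_0\ell^d$ such frequencies if $\eps$ is small and $\ell$ is large.

\smallskip\noindent
{\bf Step 2.} \emph{There is $c_0>0$ such that almost surely, for each $M$, all but finitely many dyadic cubes $Q\subset M\ell B$ of side $\ell\ge1$ have the following property. There is a set $E\subset Q$, with $m(E)\ge c_0\ell^d$, such that}
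\begin{equation}\label{E:good}
g\in\cB_K,\quad\|g\|_\infty\le1,\quad\sup_X|g|\le e^{-\ell}\quad\Longrightarrow\quad\sup_E|g|\le e^{-c_0\ell}.
\end{equation}

Let $n=\lceil\rho_1\ell^d\rceil$. In the jittered case, if $\ell$ is large, $Q$ contains at least $n$ of the balls $a+\tau B$, $a\in X_0$. In the Poisson case, $Q$ contains at least $n$ points except with probability $O(\ell^{-d})$; we condition on their number and select $n$ of them at random. Either way we obtain independent points $x_1,\dots,x_n\in X\cap Q$ whose probability densities have sum at most a constant $A$, independent of $Q$ and $M$.

Put $\delta=1-\rho_0/\rho_1$, so that $\dim V\le(1-\delta)n$. For $I\subset\{1,\dots,n\}$ let
$$
E_I=\Big\{z\in Q:\ |t(z)|\le\sum_{i\in I}|t(x_i)|\text{ for all }t\in V\Big\}.
$$
Among the evaluations at $x_1,\dots,x_n$, regarded as functionals on $V$, choose a basis of their span whose determinant has maximal modulus. By Cramer's rule, the other evaluations have coordinates of modulus at most $1$. So there is always a set $I$, with $\#I\le(1-\delta)n$, such that $x_j\in E_I$ for all $j\notin I$.

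Now fix any $I$ with $n':=n-\#I\ge\delta n$, and condition on $(x_i)_{i\in I}$; this determines $E_I$. If $m(E_I)<\delta4^{-1/\delta}n/A$, the inequality of arithmetic and geometric means bounds the conditional probability that all the other points lie in $E_I$ by
$$
\big(A\,m(E_I)/n'\big)^{n'}\le4^{-n'/\delta}\le4^{-n}.
$$
There are at most $2^n$ sets $I$. Hence, with probability at least $1-2^{-n}$, some set $E=E_I$ has measure at least $\delta4^{-1/\delta}n/A$. For $g$ as in \eqref{E:good}, Step 1 gives
$$
\sup_E|g|\le e^{-c\ell}+n(e^{-\ell}+e^{-c\ell})\le e^{-c_0\ell}
$$
when $c_0$ is small and $\ell$ is large. For fixed $M$ there are boundedly many cubes of each side $\ell=2^k$, so the Borel--Cantelli lemma completes this step.

\smallskip\noindent
{\bf Step 3.} \emph{If $g\in\cB_K$, $\|g\|_\infty\le1$ and $|g(y)|\ge1/2$, then}
\begin{equation}\label{E:logint}
\int_{\R^d}\frac{-\log|g(y+x)|}{(1+|x|)^{d+1}}\,dx\le C_1,
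\end{equation}
\emph{where $C_1$ depends only on $K$.}

Let $K\subset\sigma B$ and $b=1/(8\sigma)$. For a real unit vector $\omega$, put $G(\zeta)=g(y+\zeta\omega)$. Bernstein's inequality gives $|G^{(j)}(0)|\le\sigma^j$, so $|G(ib)|\ge\frac12-(e^{1/8}-1)>\frac14$. The function $e^{i\sigma\zeta}G(\zeta)$ is bounded by $1$ in the upper half-plane. Therefore
$$
\frac b\pi\int_\R\frac{-\log|G(s)|}{s^2+b^2}\,ds\le\sigma b-\log|G(ib)|\le\frac18+\log4 .
$$
Integration over $\omega$ gives \eqref{E:logint}.

\smallskip
To finish, fix $\gamma>0$ and $k\in\N$. Suppose that $L$ is large, $|y|\le L$, and some $g$ as in Step 3 has $\sup_X|g|\le e^{-\gamma L}$. Let $\ell$ run through the $k$ largest powers of $2$ not exceeding $\gamma L$, and let $Q_\ell$ be the dyadic cube of side $\ell$ containing $y$. Each $Q_\ell$ lies in $M\ell B$, with $M$ depending only on $\gamma$, $k$ and $d$, so Step 2 applies to it. Consequently
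$$
kc_0^2\le\sum_\ell\ell^{-d-1}\int_{Q_\ell}\big(-\log|g|\big)\le C_2C_1 .
$$
Here we used that the sum of $\ell^{-d-1}$ over the cubes containing $y+x$ is at most $C_2(1+|x|)^{-d-1}$, where $C_2$ depends only on $d$. This is impossible if $k>C_1C_2/c_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Suppose that $r<R<R(X)$ and $\nu(rB)>D(X)$. By Theorem~\ref{T:1}, condition (c) holds. Choose $\eps>0$ so small that $r+\eps\sqrt d<R$ and $(1-2\eps)^d\nu(rB)>D(X)$.

The trigonometric polynomials with period $\ell'=(1-2\eps)\ell$ in each variable and frequencies in $rB$ form a space of dimension $(\nu(rB)+o(1))(\ell')^d$. So there are arbitrarily large $\ell$, and cubes $Q$ of side $\ell$ within distance $O(\ell)$ of the origin, for which such a polynomial $t\ne0$ vanishes on $X\cap Q$. Normalize it so that $\|t\|_\infty=|t(y)|=1$, where $y$ lies in the concentric cube of side $\ell'$. Let $N=\lfloor\eps^2\ell/3\rfloor$. The function $u=t\,\phi_N(\cdot-y)$ satisfies $\|u\|_\infty=|u(y)|=1$, and $|u|\le e^{-N}$ on $X$ by \eqref{E:window}. As $|y|=O(N)$, this contradicts Proposition~\ref{P:holder}. Thus \eqref{E:landau} holds. For a jittered copy, the reverse inequality follows from Proposition~\ref{P:random} and Theorem~\ref{T:1}.

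Finally, let $d=1$, let $X$ be $q$-separated, and let $0<r<\pi D(X)$ and $\gamma>0$. By Theorem~\ref{T:1}, it suffices to show that $s_r\ge e^{-\gamma L}$ on $[-L,L]$ for large $L$. Otherwise, for a sequence $L\to\infty$, there are $y\in[-L,L]$ and $g\in\cB_{[-r,r]}$ with $\|g\|_\infty\le1$, $|g(y)|\ge1/2$ and $\sup_X|g|\le e^{-\gamma L}$.

Put $\ell=\gamma qL/8$, and let $t$ be the Lagrange polynomial of $g$ at the $k+1$ points of $X\cap[y-\ell,y+\ell]$. On the disc $|z-y|\le\ell$,
$$
|t(z)|\le e^{-\gamma L}\sum_{j=0}^k\frac{(2\ell/q)^k}{j!\,(k-j)!}\le e^{4\ell/q-\gamma L}=e^{-\gamma L/2}\le\frac14 .
$$
Write $n(s)=\#(X\cap[y-s,y+s])$. Jensen's formula for $g-t$, together with \eqref{E:type}, gives
$$
\int_0^1\frac{n(s\ell)}{s\ell}\,ds=\frac1\ell\int_0^\ell\frac{n(s)}s\,ds\le\frac{2r}\pi+\frac{\log8}\ell .
$$
By Fatou's lemma $2D(X)\le2r/\pi$, a contradiction.
\end{proof}

For Theorem~\ref{T:3} we need a single multiplier that works on all of $\R^d$. The following form of Landau's necessary condition supplies it. Note that it concerns uniqueness, and not merely stable sampling.

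\begin{prop}\label{P:dim}
Let $Y$ be a random locally finite set whose law is invariant under $h\Z^d$, and put $\rho=h^{-d}\,\E\,\#(Y\cap[0,h)^d)$. If $S$ is bounded and $m(S)>0$, then
$$
\Prob(Y\text{ is a set of uniqueness for }PW_S)\le\rho/\nu(S).
$$
\end{prop}

\begin{proof}
Let $k_z\in PW_S$ be the reproducing kernel at $z\in\R^d$, so that $\|k_z\|_2^2=\nu(S)$. For $y\in Y$ put $c_y=1/\#(Y\cap(y+B))$. The sum of $c_y^2$ over a unit cube is bounded in terms of $d$. By \eqref{E:sob}, the positive operator
$$
Ff=\sum_{y\in Y}c_y^2f(y)k_y
$$
is therefore bounded on $PW_S$. It is injective exactly when $Y$ is a set of uniqueness.

For $\delta>0$ put $u_y=c_y(F+\delta)^{-1/2}k_y$. Then $\sum_y\la\cdot,u_y\ra u_y=F(F+\delta)^{-1}$, whence $\|u_y\|_2\le1$ and
\begin{equation}\label{E:diag}
\sum_{y\in Y}|u_y(z)|^2=\la F(F+\delta)^{-1}k_z,k_z\ra .
\end{equation}
The right side increases to $\nu(S)$ for all $z$, as $\delta\downarrow0$, if and only if $F$ is injective. Since it is enough to test rational $z$, the event in question is measurable.

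For $j\in\Z^d$ let $Q_j=hj+[0,h)^d$, and set
$$
a(j,j')=\E\sum_{y\in Y\cap Q_j}\int_{Q_{j'}}|u_y(z)|^2dz .
$$
The construction commutes with translations, so $a(j,0)=a(0,-j)$. Summing over $j$, we obtain
$$
\E\int_{Q_0}\sum_{y\in Y}|u_y(z)|^2dz=\E\sum_{y\in Y\cap Q_0}\|u_y\|_2^2\le h^d\rho .
$$
Now let $\delta\downarrow0$, and use \eqref{E:diag} and monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
The proof has four steps.

\smallskip\noindent
{\bf Step 1.} \emph{The multiplier.} Fix a finite union $K$ of closed dyadic cubes and a rational $\eps>0$. Let $\Gamma=h\Z^d$ be fine enough for \eqref{E:peak} to hold in $\cB_K$. Let $\cU$ be the translation-invariant event that $X$ is a set of uniqueness for $PW_{K+\eps B}$. Multiplication by the function in \eqref{E:ingham} shows that, on $\cU$, the set $X$ is a set of uniqueness for $\cB_K$. So $s_K(0)>0$ on $\cU$, by \eqref{E:pos}.

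For $A\in\N$, define
$$
Z_A=\{n\in\Gamma:\ s_K(n)<1/A\}
$$
on $\cU$, and let $Z_A$ be empty off $\cU$. The law of $Z_A$ is invariant under $\Gamma$, and $\Prob(0\in Z_A)\to0$ as $A\to\infty$. By Proposition~\ref{P:dim}, the probability that $Z_A$ is a set of uniqueness for $PW_{\eps B}$ tends to $0$. Hence, almost surely, there are $A\in\N$ and a nonzero $p\in PW_{\eps B}$ which vanishes on $Z_A$. We may take $\|p\|_\infty=1$.

There are only countably many pairs $(K,\eps)$, so almost surely this holds for all of them. Since the intensity is finite, we also have $\sum_{x\in X}(1+|x|)^{-d-1}<\infty$ almost surely.

\smallskip\noindent
{\bf Step 2.} \emph{Proof of {\rm(i)}.} Fix a realization with the properties just obtained. Choose $(K,\eps)$ so that $S+2\eps B\subset K$ and $K+\eps B\subset\Omega$. Then $\cU$ occurs. Take $A$ and $p$ from Step 1, and $\psi$ from \eqref{E:ingham}.

For $f\in\cB_S$, the function $fp\psi$ belongs to $\cB_K$ and vanishes on $Z_A$. If it is not zero, the point $n$ given by \eqref{E:peak} therefore satisfies $s_K(n)\ge1/A$. It follows that
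\begin{equation}\label{E:weighted}
\|fp\psi\|_\infty\le A\sup_X|fp\psi|\le A\sup_{x\in X}|f(x)|e^{-2|x|^\alpha}.
\end{equation}

Given $z_0\in\C^d$, there is $\omega\in\C^d$ such that the nonzero entire function $p\psi$ has no zero on the circle $\{z_0+\zeta\omega:|\zeta|=1\}$. It is then bounded away from zero on the corresponding circles about all points near $z_0$. The maximum principle, \eqref{E:type} and \eqref{E:weighted} now give, for each compact $\Delta\subset\C^d$,
\begin{equation}\label{E:local}
\sup_\Delta|f|\le C_\Delta\sup_{x\in X}|f(x)|e^{-2|x|^\alpha},\qquad f\in\cB_S .
\end{equation}

Let $H$ be the Hilbert space of sequences $b$ on $X$ with $\sum|b(x)|^2e^{-4|x|^\alpha}<\infty$. It contains all bounded sequences. By \eqref{E:local}, the map $f|_X\mapsto f$ extends continuously to the closure of $\cB_S|_X$ in $H$, with values in the space of entire functions. Extend it by zero on the orthogonal complement, and let $L_x$ be the image of the indicator of $\{x\}$. Continuity gives \eqref{E:series}. Computing the norm of evaluation at $z\in\Delta$ gives
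$$
\sum_{x\in X}|L_x(z)|^2e^{4|x|^\alpha}\le C_\Delta^2 .
$$
Since $\sum_{x\in X}e^{-2|x|^\alpha}<\infty$, the Cauchy--Schwarz inequality completes the proof of (i).

\smallskip\noindent
{\bf Step 3.} \emph{Proof of {\rm(ii)}.} Proposition~\ref{P:dim}, applied to large balls, shows that $R_u(X)<\infty$ almost surely. For rational $r>0$, we have $s_r(0)>0$ on the invariant event $\{R_u(X)>r\}$. Proposition~\ref{P:erg}, with $W=1/s_r(0)$, therefore shows that almost surely (c) holds with $R=R_u(X)$. Hence (b) and \eqref{E:Pupper} hold, and $R(X)=R_u(X)$. These statements are trivial if $R_u(X)=0$.

If $r>R_u(X)$, some nonzero $f\in PW_{rB}$ vanishes on $X$, and $P_\lambda(y)\ge|f(y)|/\|f\|_{\cN_\lambda}$. The real zeros of $f$ form a null set. By \eqref{E:native}, $\liminf8\lambda\log P_\lambda(y)\ge-r^2$ for almost every $y$. Letting $r$ decrease to $R_u(X)$ through a sequence completes the proof of (ii).

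\smallskip\noindent
{\bf Step 4.} \emph{Proof of {\rm(iii)}.} We may increase $r$ and assume that it is rational. Let $W(X)\in[0,\infty]$ be the least constant such that
$$
|u(0)|\le W(X)\sup_{x\in X}|u(x)|e^{-|x|^{1/2}},\qquad u\in PW_{rB}.
$$
It is measurable, because a countable dense set of functions $u$ suffices. By \eqref{E:local}, it is almost surely finite on $\{R_u(X)>r\}$. By Proposition~\ref{P:erg}, we can choose $A$ so that $E=\{y:W(X-y)\le A\}$ has asymptotic density at least $1-\delta$.

Let $f\in PW_{\beta B}$, and split $g=f-I_\lambda f=u+v$ as in \eqref{E:split}. Since $u=-v$ on $X$,
$$
|g(y)|\le(1+A)\sup_{x\in\R^d}|v(x)|e^{-|x-y|^{1/2}},\qquad y\in E .
$$
By \eqref{E:sob}, both the $L_2$-norm and the supremum of the right side are at most $C\|v\|_{H^d}$. Finally, $\|g\|_{\cN_\lambda}\le\|f\|_{\cN_\lambda}$, so \eqref{E:split} and \eqref{E:native} give
\[
\|v\|_{H^d}\le Ce^{(\beta^2-r^2)/(8\lambda)}\|f\|_2 .\qedhere
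\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:poisson}]
By Proposition~\ref{P:random} and \eqref{E:pos}, almost surely $X$ is a set of uniqueness for $\cB_K$ whenever $\nu(K)<\rho$. A compact set $S$ with $\nu(S)<\rho$ lies in the interior of such a $K$, so Theorem~\ref{T:3}(i) applies.

If $\nu(S)>\rho$, Proposition~\ref{P:dim} shows that uniqueness for $PW_S$ has probability less than $1$. This event is translation invariant and the Poisson process is ergodic, so its probability is $0$. Taking balls of rational radius, we find that $\nu(R_u(X)B)=\rho$ almost surely. Theorem~\ref{T:3}(ii) finishes the proof.
\end{proof}

\end{document}
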